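\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ff}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\bfG}{\mathbf G}
\newcommand{\dgv}{\delta_{\mathrm{GV}}}
\newcommand{\dbz}{\delta_{\mathrm{BZ}}}
\newcommand{\aux}{\mathrm{aux}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Multilevel expander codes: a short proof]
{A short proof of the Blokh--Zyablov bounds for multilevel expander codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barg and Z\'emor showed that multilevel codes on bipartite graphs, decoded in
linear time, approach the Blokh--Zyablov error exponent and half the
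Blokh--Zyablov distance. We give a short, self-contained proof for the same
construction and the same decoder. The noise at each left vertex is
summarized by one number, a fractional erasure, and the decoding radius is
read off from the error exponent at small crossover probability.
\end{abstract}

\maketitle

\section{Introduction}

In a code on a graph, as introduced by Tanner \cite{Tan}, the symbols sit on
the edges, and those around each vertex must form a word of a short code.
Sipser and Spielman \cite{SS} showed that on a good expander such codes
correct a constant fraction of errors in linear time, and Z\'emor \cite{Zem}
gave an alternating decoder for bipartite graphs. Barg and Z\'emor
\cite{BZ1} placed one min-sum iteration ahead of this decoder and reached
Forney's error exponent \cite{For} and half the Zyablov bound. Their
multilevel construction \cite{BZ2} reaches the stronger bounds of Blokh and
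Zyablov \cite{BlZ}.

The proof in \cite{BZ2} applies the single-level theorem of \cite{BZ1} at
each level, to a tower of inner codes taken from \cite{BlZ}. A second route,
with a different decoder, uses the nearly MDS expander codes of Guruswami and
Indyk \cite{GI} or of Roth and Skachek \cite{RS} as outer codes. Wang and Luo
\cite{WL} obtain the Blokh--Zyablov exponent in this way. They combine a
linear-time errors-and-erasures decoder, a modified generalized minimum
distance (GMD) algorithm, and the analyses of \cite{For} and \cite{BlZ}.

This paper proves the main theorem of \cite{BZ2} (Theorem~\ref{thm:main}
below) directly, assuming only the existence of Ramanujan graphs and of
Reed--Solomon codes. Two observations make the proof short. The first is that
the noise at a left vertex can be replaced by a bounded number $f\ge0$ that
behaves like the indicator of an erasure. A right vertex can err only if the
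values of $f$ at its neighbors add up to the minimum distance of its code. By
expansion, the decoder therefore succeeds whenever the sum of $f$ over the
whole graph is small. This is a sum of independent variables, and one
Chernoff bound gives the exponent. The second observation is that an error
pattern must be corrected if it is more likely than decoding failure. For
small crossover probability this turns the exponent into the decoding radius.
Thus the proof uses no single-level theorem, no GMD decoding, and no estimate
of the minimum distance of the inner codes or of the full code.

The tools themselves are classical. Lemma~\ref{lem:tower} is Gallager's
argument \cite{Gal}, stopped at the moment that it actually bounds. The link
between the expurgated exponent and the Gilbert--Varshamov distance is also
well known. Reliabilities measured against the nearest competing codeword
come from \cite{For,BZ1}, and truncating them before a Chernoff bound is
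Forney's device. Lemma~\ref{lem:var} is the standard variance form of
expander mixing. Real-valued vertex weights are used in \cite{RS}, and
Kopparty and Tamo \cite{KT} apply one variance bound both to an initial GMD
step and to the later iterations. Lemma~\ref{lem:basic} is a form of the
result of \cite{Zem}. What we add is the way these pieces are joined.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:serial} recalls
the Blokh--Zyablov bounds and constructs the inner codes and the function
$f$. Section~\ref{sec:parallel} describes the codes and the decoder of
\cite{BZ2} and ends with the theorem.

\section{Notation}\label{sec:notation}

Logarithms are binary, $|\cdot|$ is the Hamming weight of a vector, and $h$
is the binary entropy function. Put $\dgv(r)=h^{-1}(1-r)\in[0,1/2]$ and
\[
D(x\|p)=-h(x)-x\log p-(1-x)\log(1-p).
\]
For $\alpha,\beta>0$ the definition of $h$ gives
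\begin{equation}\label{eq:id}
\log(\alpha+\beta)=h(x)+x\log\alpha+(1-x)\log\beta,
\qquad\text{where } x=\frac{\alpha}{\alpha+\beta}.
\end{equation}

The channel is the binary symmetric channel BSC$(p)$ with $0<p<1/2$. Its
capacity is $\cC=1-h(p)$. Let
\[
z=2\sqrt{p(1-p)},\qquad
\delta_c=\frac{\sqrt p}{\sqrt p+\sqrt{1-p}},\qquad
R_x=1-h\Big(\frac z{1+z}\Big).
\]
Then $p<\delta_c<z/(1+z)=2\delta_c(1-\delta_c)<1/2$. The random coding
exponent $E_0(r)=E_0(r,p)$, with its expurgated part included as in
\cite{BZ2}, is
\begin{equation}\label{eq:E0}
E_0(r)=\begin{cases}
-\dgv(r)\log z, & 0\le r\le R_x,\\
D(x\|p)+1-h(x)-r,\quad x=\min\{\dgv(r),\delta_c\}, & R_x\le r\le\cC.
\end{cases}
\end{equation}
The second line covers both the straight-line part ($x=\delta_c$) and the
sphere-packing part. The function $E_0$ is continuous, positive and
decreasing on $[0,\cC)$.

\section{Multilevel serial concatenations}\label{sec:serial}

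From the serial theory we need only the formulas for the bounds and a tower
of inner codes.

\subsection{The Blokh--Zyablov bounds}
For $0\le R<\cC$, the exponents of order $m$ and of infinite order are
\begin{align}
E^{(m)}(R,p)&=\sup_{R<R_0<\cC}\,(R_0-R)
 \Big[\frac{R_0}m\sum_{j=1}^m\frac1{E_0(jR_0/m)}\Big]^{-1},\label{eq:Em}\\
E^{(\infty)}(R,p)&=\sup_{R<R_0<\cC}\,(R_0-R)
 \Big[\int_0^{R_0}\frac{dx}{E_0(x)}\Big]^{-1}.\label{eq:Einf}
\end{align}
For $0<R<1$, the Blokh--Zyablov distance $\dbz(R)$ is the solution
$\delta\in(0,1/2)$ of
\begin{equation}\label{eq:bz}
R=1-h(\delta)-\delta\int_0^{1-h(\delta)}\frac{dx}{\dgv(x)}.
\end{equation}

\subsection{The inner codes}
The \emph{margin} of a vector $e\in\ff_2^{n_0}$ with respect to a binary
matrix $\bfG$ with $n_0$ columns is
\[
g(e)=\min_{u\ne0}\big(|e+u\bfG|-|e|\big).
\]
Under noise $e$, it is the amount by which the transmitted codeword beats its
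nearest competitor. It may be negative. We write $\Ex_e$ for the average over
$e$ drawn with probability $P(e)=p^{|e|}(1-p)^{n_0-|e|}$.

\begin{lemma}\label{lem:tower}
Let $r_1,\dots,r_m\in(0,\cC)$. There are positive constants
$K,s_1,\dots,s_m$, depending only on $p$ and $r_1,\dots,r_m$, with the
following property. For all large $n_0$ and all integers $k_1>\dots>k_m>0$
with $k_i\le r_in_0$, there is a binary $k_1\times n_0$ matrix $\bfG$ of rank
$k_1$ such that, for each $i$, the margin $g_i$ with respect to its last
$k_i$ rows satisfies
\[
M_i:=\Ex_e\,2^{-s_ig_i(e)}\le K\,2^{-n_0E_0(r_i)}.
\]
\end{lemma}

\begin{proof}
Choose $\bfG$ uniformly at random. Fix $i$ and drop it from the notation. Let
$c_u$ be the product of a message $u\in\ff_2^k$ with the last $k$ rows. For
$u\ne0$ it is uniform on $\ff_2^{n_0}$. We find $s>0$ and $\kappa\in(0,1]$,
depending only on $p$ and $r$, such that
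\begin{equation}\label{eq:avg}
\Ex_{\bfG}\big(2^{n_0E_0(r)}M\big)^\kappa\le1.
\end{equation}
We shall use the fact that, if $s=\sigma\log\frac{1-p}p$ with $\sigma>0$, then
\[
2^{-sg(e)}=\max_{u\ne0}\big(P(e+c_u)/P(e)\big)^\sigma.
\]

\emph{Case $r\ge R_x$.} Let $x\in(p,\delta_c]$ be as in \eqref{eq:E0}. Define
$\rho\in(0,1]$ and $a=1/(1+\rho)$ by $x/(1-x)=(p/(1-p))^a$. Take
$\sigma=\rho a$ and $\kappa=1$, and put
$\Phi=\sum_yP(y)^a=(p^a+(1-p)^a)^{n_0}$. By Jensen's inequality,
\[
\Ex_{\bfG}\,2^{-sg(e)}
\le\Big(\Ex_{\bfG}\sum_{u\ne0}\frac{P(e+c_u)^a}{P(e)^a}\Big)^\rho
\le\big(2^{-n_0(1-r)}\Phi\big)^\rho P(e)^{-\rho a}.
\]
Average over $e$, using $1-\rho a=a$. Then apply \eqref{eq:id}, which gives
$(1+\rho)\log\Phi=n_0(\rho h(x)-D(x\|p))$. The result is
\[
\Ex_{\bfG}M\le2^{-\rho n_0(1-r)}\Phi^{1+\rho}
=2^{-n_0[D(x\|p)+\rho(1-h(x)-r)]}=2^{-n_0E_0(r)}.
\]
The last equality holds because either $x=\delta_c$ and $\rho=1$, or
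$1-h(x)-r=0$.

\emph{Case $r<R_x$.} Now $x=\dgv(r)$ satisfies $z<x/(1-x)<1$, so
$z^\kappa=x/(1-x)$ for some $\kappa\in(0,1)$. Take $\sigma=1/2$. Since
$\sum_e\sqrt{P(e)P(e+c)}=z^{|c|}$, we have $M\le\sum_{u\ne0}z^{|c_u|}$, and
hence $M^\kappa\le\sum_{u\ne0}z^{\kappa|c_u|}$. By \eqref{eq:id},
\[
\Ex_{\bfG}M^\kappa\le2^{-n_0(1-r)}(1+z^\kappa)^{n_0}
=2^{\kappa n_0x\log z}=2^{-\kappa n_0E_0(r)}.
\]

This proves \eqref{eq:avg}. Summing it over $i$, we find a matrix $\bfG$ with
$\sum_i(2^{n_0E_0(r_i)}M_i)^{\kappa_i}\le m$, so $K=\max_im^{1/\kappa_i}$
works. If the rows of $\bfG$ were dependent, we would have $g_1\le0$
everywhere and $M_1\ge1$. This is impossible for large $n_0$.
\end{proof}

\subsection{Fractional erasures}\label{sec:erasures}
For the matrix of Lemma~\ref{lem:tower}, put
\[
\theta_i=\frac{n_0E_0(r_i)}{s_i},\qquad
f_i(e)=\max\Big\{0,\ 1-\frac{g_i(e)}{\theta_i}\Big\}.
\]
A comfortable margin gives $f_i=0$, and a tie gives $f_i=1$. Let
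$F=1+\max_is_i/E_0(r_i)$, which, like $K$, does not depend on $n_0$. Then
\begin{equation}\label{eq:f}
0\le f_i\le F,\qquad
g_i\ge\theta_i(1-f_i),\qquad
\Ex_e\,2^{n_0E_0(r_i)f_i(e)}\le K+1.
\end{equation}
The first property follows from $g_i\ge-n_0$, and the second from the
definition. The third follows from Lemma~\ref{lem:tower}, because
$2^{n_0E_0(r_i)f_i}=\max\{1,\,2^{n_0E_0(r_i)-s_ig_i}\}$. Nothing else about
the noise or the inner codes will be used.

\section{Parallel concatenations}\label{sec:parallel}

\subsection{Single-level codes}\label{sec:single}
For every $\Delta_1\ge3$ and infinitely many $n$ there is a
$\Delta_1$-regular bipartite graph $H$, with $n$ vertices on each side, whose
biadjacency matrix $W$ has second singular value at most $2\sqrt{\Delta_1-1}$
\cite{MSS}. Fix such a graph, and write $v\sim w$ for adjacency.

\begin{lemma}\label{lem:var}
Let $f$ be a real function on one side of $H$ with mean at most $\mu$, and
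let $x>0$. At most $4\Delta_1x^{-2}\sum_vf(v)^2$ vertices $w$ on the other
side satisfy $\sum_{v\sim w}f(v)\ge\Delta_1\mu+x$.
\end{lemma}

\begin{proof}
Let $f^\circ$ be $f$ minus its mean. At each such $w$ we have
$(Wf^\circ)(w)\ge x$, whereas
$\|Wf^\circ\|_2^2\le4\Delta_1\|f^\circ\|_2^2\le4\Delta_1\|f\|_2^2$.
\end{proof}

Assign symbols of $\ff_q$ to the edges of $H$. The \emph{view} $a_v$ of a
word $a$ at a vertex $v$ is its restriction to the edges at $v$, taken in a
fixed order. Given linear codes $A_\aux,B\subset\ff_q^{\Delta_1}$, let
$T(H;A_\aux,B)$ be the code of all words whose left views lie in $A_\aux$ and
whose right views lie in $B$. The zero code is given minimum distance
$\infty$.

\medskip\noindent{\bf Basic decoding scheme.}
Start from a word whose right views lie in $B$. A \emph{half-round} replaces
every view on one side by a nearest word of the local code. Alternate left
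and right half-rounds, and stop when a full round changes nothing or after
$\lceil\log n\rceil$ full rounds. Here and below, ties are broken by any
fixed rule.

\begin{lemma}\label{lem:basic}
Let $A_\aux$ and $B$ have distance at least $10\sqrt{\Delta_1}$. If the
initial word differs from $a\in T(H;A_\aux,B)$ in at most $n/\sqrt{\Delta_1}$
right views, then the scheme returns $a$. It can do so with at most
$n+3n\Delta_1$ local decodings.
\end{lemma}

\begin{proof}
Let $S_0$ be the set of right vertices whose initial view is wrong. Let $S_j$
be the set of vertices decoded wrongly in half-round $j$. After that
half-round every wrong edge meets $S_j$, so a vertex of $S_{j+1}$ has at
least $5\sqrt{\Delta_1}$ neighbors in $S_j$. If
$|S_j|\le n/\sqrt{\Delta_1}$, apply Lemma~\ref{lem:var} to the indicator of
$S_j$ with $\mu=1/\sqrt{\Delta_1}$ and $x=4\sqrt{\Delta_1}$. It gives
$|S_{j+1}|\le|S_j|/4$. By induction this holds for all $j$, so the word is
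$a$ under either stopping rule.

For $j\ge1$, half-round $j+1$ need only visit vertices with an edge that
changed in half-round $j$. Such an edge was wrong before or after the change,
so it meets $S_{j-1}\cup S_j$. The number of visits is therefore at most
$n+2\Delta_1\sum_j|S_j|\le n+3n\Delta_1$.
\end{proof}

\subsection{The multilevel construction}
We restate the definition of \cite{BZ2}, with equal degrees at all $m$
levels. The graph has vertex classes $V_0,\dots,V_{m+1}$, each of size $n$.
For $1\le i\le m$, a copy $G_i$ of $H$ joins the left class $V_0$ to $V_i$. A
regular graph joining $V_0$ to $V_{m+1}$ raises the left degree to
$\Delta>m\Delta_1$. This last graph only supplies coordinates, and any choice
of it will do.

Let $q=2^t$ and $n_0=t\Delta$, and identify $\ff_q$ additively with
$\ff_2^t$. Let $\bfG$ be a binary $mt\Delta_1\times n_0$ matrix of full row
rank, cut from top to bottom into blocks $\bfG_1,\dots,\bfG_m$ of $t\Delta_1$
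rows each. The blocks $\bfG_i,\dots,\bfG_m$ generate the left code $A_i$, so
that $A_1\supset\dots\supset A_m$. Let $A_\aux,B_1,\dots,B_m$ be linear codes
of length $\Delta_1$ over $\ff_q$, and put $T_i=T(G_i;A_\aux,B_i)$.

\begin{definition}
The \emph{$m$-level bipartite-graph code} $C$ has length $N=nn_0$ and
consists of the binary words $(x_v)_{v\in V_0}$ of the form
\[
x_v=a^1_v\bfG_1+\dots+a^m_v\bfG_m,\qquad a^1\in T_1,\ \dots,\ a^m\in T_m.
\]
The $n_0$ bits of $x_v$ are carried by the $\Delta$ edges at $v$.
\end{definition}

\subsection{Parameters}\label{sec:parameters}
Fix $p$, $m$ and $0\le R<R_0<\cC$, and put $r_i=(m-i+1)R_0/m$. Fix a target
exponent $E$ with
\begin{equation}\label{eq:target}
0<E<(R_0-R)\Big[\frac{R_0}m\sum_{i=1}^m\frac1{E_0(r_i)}\Big]^{-1},
\end{equation}
and put $\beta_i=E/E_0(r_i)$. The upper bound in \eqref{eq:target} says that
$\frac{R_0}m\sum_i(1-\beta_i)>R$. So we can fix $\eta\in(0,1)$ with
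\begin{equation}\label{eq:eta}
\frac{R_0}m\sum_{i=1}^m(1-\beta_i-2\eta)>R.
\end{equation}
Let $K$ and $F$ be the constants of Section~\ref{sec:serial} for
$r_1,\dots,r_m$. Only now choose $\Delta_1$. It may be any sufficiently large
integer, and in particular
\begin{equation}\label{eq:large}
\sqrt{\Delta_1}\ge\max\{10/\eta,\ 4F^2/\eta^2\}.
\end{equation}
Put $\Delta=\lceil m\Delta_1/R_0\rceil$ and $t=\lceil\log\Delta_1\rceil$.
None of these numbers depends on $n$.

\medskip\noindent{\sc Roster of component codes.}
\begin{enumerate}
\item The left codes $A_i$ are given by the matrix of Lemma~\ref{lem:tower},
with $k_i=(m-i+1)t\Delta_1\le r_in_0$.
\item The right code $B_i$ is a Reed--Solomon code of distance
$\lceil(\beta_i+\eta)\Delta_1\rceil$, or the zero code if $\beta_i+\eta>1$.
\item The auxiliary code $A_\aux$ is a Reed--Solomon code of distance
$\lceil10\sqrt{\Delta_1}\rceil$.
\end{enumerate}

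\begin{proposition}\label{prop:rate}
For large $\Delta_1$, the rate of $C$ is at least $R$.
\end{proposition}

\begin{proof}
The code $B_i$ has at most $(\beta_i+\eta)\Delta_1$ parity checks, and
$A_\aux$ has at most $10\sqrt{\Delta_1}\le\eta\Delta_1$. Hence
$\dim_{\ff_q}T_i\ge n\Delta_1(1-\beta_i-2\eta)$. Since $\bfG$ has full rank,
the rate of $C$ is at least $\frac{\Delta_1}\Delta\sum_i(1-\beta_i-2\eta)$.
As $\Delta_1\to\infty$, this tends to the left side of \eqref{eq:eta}.
\end{proof}

\subsection{Decoding}\label{sec:decoding}
The multistage decoder of \cite{BZ2} starts from the received word
$y_1=(y_{1,v})_{v\in V_0}$. For $i=1,\dots,m$, stage $i$ estimates $a^i$ in
three steps.
\begin{enumerate}
\item For each edge $vw$ of $G_i$ and each $b\in\ff_q$, compute the cost
$d_{vw}(b)$. This is the least distance from $y_{i,v}$ to a word
$\sum_{j\ge i}u^j\bfG_j\in A_i$ in which $u^i\in\ff_q^{\Delta_1}$ has the
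symbol $b$ on the edge $vw$.
\item Each $w\in V_i$ writes on its edges a word $(b_v)_{v\sim w}\in B_i$
that minimizes $\sum_{v\sim w}d_{vw}(b_v)$.
\item Run the basic decoding scheme for $T_i$ from this word. Call the result
$\hat a^i$, and put $y_{i+1,v}=y_{i,v}+\hat a^i_v\bfG_i$.
\end{enumerate}
We abandon step 3 if it exceeds $n+3n\Delta_1$ local decodings. Each local
operation takes constant time, so with unit-cost access to the graph the
decoder runs in time $O(N)$.

The next statement is deterministic. It holds for every transmitted codeword
and every error pattern $(e_v)_{v\in V_0}$.

\begin{proposition}\label{prop:stage}
If the stages before stage $i$ are correct and
\begin{equation}\label{eq:good}
\sum_{v\in V_0}f_i(e_v)\le\beta_in,
\end{equation}
then stage $i$ is correct.
\end{proposition}

\begin{proof}
By hypothesis $y_{i,v}=c_v+e_v$, where $c_v=\sum_{j\ge i}a^j_v\bfG_j$. The
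true symbol $a^i_{vw}$ therefore has cost at most $|e_v|$. Any other symbol
$b$ comes from a word of $A_i$ other than $c_v$, so its cost is at least
$|e_v|+g_i(e_v)$. By \eqref{eq:f},
\[
d_{vw}(b)-d_{vw}(a^i_{vw})\ge\theta_i\big(1-f_i(e_v)\big)
\qquad(b\ne a^i_{vw}).
\]
Suppose that $w$ writes a wrong word in step 2, and let $U$ be the set of
neighbors at which this word differs from $a^i_w$. Its total cost is at most
that of $a^i_w$. Summing the last inequality over $U$ thus gives
$\sum_{v\in U}(1-f_i(e_v))\le0$. Since $f_i\ge0$ and both words lie in $B_i$,
\[
\sum_{v\sim w}f_i(e_v)\ge|U|\ge(\beta_i+\eta)\Delta_1.
\]
Apply Lemma~\ref{lem:var} to $v\mapsto f_i(e_v)\in[0,F]$, with $\mu=\beta_i$
and $x=\eta\Delta_1$. By \eqref{eq:large}, the number of such vertices $w$ is
at most
\[
\frac{4F^2n}{\eta^2\Delta_1}\le\frac n{\sqrt{\Delta_1}}.
\]
Both local codes have distance at least $10\sqrt{\Delta_1}$, again by
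\eqref{eq:large}. Lemma~\ref{lem:basic} now gives $\hat a^i=a^i$.
\end{proof}

\subsection{Performance}
By a \emph{family} we mean a sequence of $m$-level bipartite-graph codes in
which the degrees and the component codes are fixed and $n\to\infty$. It is
decoded in time $O(N)$ by the algorithm of Section~\ref{sec:decoding}.

\begin{theorem}[Barg and Z\'emor \cite{BZ2}]\label{thm:main}
Let $\epsilon>0$.
\begin{enumerate}
\item[(i)] For $0<p<1/2$, $0\le R<1-h(p)$ and every $m\ge1$, there is a
family of rate at least $R$ whose probability of decoding error on the
{\rm BSC}$(p)$ is at most $2^{-N(E^{(m)}(R,p)-\epsilon)}$, whichever codeword
is sent.
\item[(ii)] For these $p$ and $R$, $E^{(m)}(R,p)\to E^{(\infty)}(R,p)$ as
$m\to\infty$.
\item[(iii)] For $0<R<1$ and every large $m$, there is a family of rate at
least $R$ in which every pattern of at most $(\frac12\dbz(R)-\epsilon)N$
errors is corrected.
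\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:Em}, we can choose $R_0$ and $E$ in
Section~\ref{sec:parameters} with $E>E^{(m)}(R,p)-\epsilon/2$. The rate is at
least $R$ by Proposition~\ref{prop:rate}. By Proposition~\ref{prop:stage},
the decoder succeeds unless \eqref{eq:good} fails for some $i$. The vectors
$e_v$ are independent, so Markov's inequality and \eqref{eq:f} give
\[
\Pr\Big[\sum_vf_i(e_v)>\beta_in\Big]
\le2^{-n_0E_0(r_i)\beta_in}\Big(\Ex_e\,2^{n_0E_0(r_i)f_i(e)}\Big)^n
\le2^{-NE}(K+1)^n.
\]
The error probability is thus at most $m(K+1)^n2^{-NE}$. This is at most
$2^{-N(E-\epsilon/2)}$ once $\Delta_1$ is so large that
$\log(m(K+1))\le\epsilon n_0/2$.

(ii) For fixed $R_0<\cC$, the bracket in \eqref{eq:Em} is an upper Riemann
sum for the integral in \eqref{eq:Einf}. It is at least that integral and
converges to it. Hence $E^{(m)}\le E^{(\infty)}$ and
$\liminf_mE^{(m)}\ge E^{(\infty)}$.

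(iii) Let $\delta=\dbz(R)$ and $R_0=1-h(\delta)$, so that $R<R_0<1$. Since
$R_x\to1$ as $p\to0$, we can fix $p$ with $R_x>R_0$ and $p^\epsilon<1/4$.
Then $E_0(x)=\dgv(x)\log(1/z)$ on $[0,R_0]$. From \eqref{eq:Einf},
\eqref{eq:bz} and $z\le2\sqrt p$ we get
\[
E^{(\infty)}(R,p)\ge\delta\log\frac1z\ge\frac\delta2\log\frac1p-\frac12.
\]
By (i) and (ii), for every large $m$ there is a family of rate at least $R$
whose error probability on this channel is at most $2^Np^{\delta N/2}$,
whichever codeword is sent. A single pattern of at most
$(\delta/2-\epsilon)N$ errors has probability at least
\[
2^{-N}p^{(\delta/2-\epsilon)N}>2^Np^{\delta N/2}.
\]
It is more likely than a decoding error, so it cannot cause one.
\end{proof}

\begin{remark}
As in \cite{BZ2}, the exponent and the radius come from separate choices of
the component rates. The choice $1-E^{(m)}/E_0(r_i)$ made there for the rate
of $B_i$ cannot in general serve for both. Indeed, as $R\to\cC$ it makes the
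rate of $B_m$ tend to $1$, uniformly in $m\ge2$, because
$E^{(m)}\le E^{(\infty)}\to0$ and $E_0(r_m)\ge E_0(\cC/2)$. If $T_m$ has rate
$1-\gamma$, a dimension count gives a nonzero word of $T_m$ supported on at
most $\gamma n+1$ left vertices. So the relative distance of $C$ becomes
arbitrarily small, while $\dbz(R)\ge\dbz(\cC)>0$.
\end{remark}

\end{document}
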